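\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}
\title[Stochastic completeness of the Bergman metric]{Stochastic completeness of the Bergman metric on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the explosion problem for the Brownian motion of the Bergman metric. We prove that there is no explosion on a Stein manifold carrying a bounded plurisubharmonic function which is strictly plurisubharmonic somewhere, and we construct a pseudoconvex domain in $\C^8$ on which explosion occurs. As an application we determine all bounded domains with stochastically complete Bergman metric.
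\end{abstract}

\maketitle

\section{Introduction}

Square integrable holomorphic forms of top degree equip many complex manifolds with a canonical K\"ahler metric, the {\em Bergman metric}. Its local potential is $\log K$, where $K$ is the Bergman kernel on the diagonal. The metric is invariant under biholomorphic maps, and so is its Brownian motion. If this process can leave all compact sets in finite time, one says that it {\em explodes}. Otherwise the metric is called {\em stochastically complete}.

The relation between geodesic completeness of the Bergman metric and pseudoconvexity is a classical subject. A bounded domain with complete Bergman metric is pseudoconvex \cite{Bre}, and the punctured disc and the Hartogs triangle show that the converse fails. The standard sufficient condition is Kobayashi's criterion \cite{Kob}, which requires
\begin{equation}\label{eq:kobayashi}
|f|^2/K\to 0\quad\text{at infinity}
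\end{equation}
for every square integrable holomorphic form $f$. It holds on hyperconvex domains \cite{BP,Her} and on hyperconvex manifolds \cite{Che04}. See \cite{Che26} for a recent account.

The stochastic side belongs to the theory of holomorphic diffusions, developed in \cite{DG,FO}. Their explosion problem was studied by Taniguchi \cite{Tan88,Tan89}. He showed, under a capacity assumption on the boundary, that a bounded domain with stochastically complete Bergman metric is a domain of holomorphy. This leads to the converse question: {\em does pseudoconvexity prevent explosion?} Since $\Delta\log K$ is constant, Khasminskii's test \cite{Kha} gives a positive answer if \eqref{eq:kobayashi} holds or, on a domain, if $K$ is an exhaustion function. The latter is known for bounded hyperconvex domains \cite{Ohs} and under thickness conditions on the complement, see \cite{Che21}. However, both properties can fail even for a geodesically complete Bergman metric \cite{Zwo}, and the general result of Pflug and Zwonek \cite{PZ} on bounded pseudoconvex domains concerns only the upper limit of $K$ at the boundary. As far as we know, the question has remained open.

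This paper answers it. Theorem~\ref{thm:complete} says that there is no explosion on a Stein manifold which has a bounded plurisubharmonic function that is strictly plurisubharmonic on some open set, however small. Nothing is assumed about curvature, volume, geodesic completeness or the behavior of this function at infinity. In contrast, pseudoconvexity alone is not enough. Theorem~\ref{thm:example} provides an unbounded pseudoconvex domain in $\C^8$ whose Bergman metric exists and extends smoothly through a part of the boundary, so that Brownian motion explodes.

Section~\ref{sec:applications} contains applications. A bounded domain has a stochastically complete Bergman metric exactly when it is a pseudoconvex domain with a closed polar set removed. On an unbounded pseudoconvex domain, one strictly pseudoconvex boundary point excludes explosion through the entire boundary. In dimension one explosion never occurs.

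The positive result rests on Theorem~\ref{thm:weight}, by which \eqref{eq:kobayashi} becomes true after multiplication with $e^\psi$ for a suitable plurisubharmonic $\psi\le0$. We solve Monge--Amp\`ere equations on an exhaustion and pass to a limit $\rho$. Where $\rho$ is close to zero, the Green function method of \cite{BP,Che99,Her} shows that $|f|^2/K$ is small. The difficulty is that $\rho$ need not tend to zero at infinity. We overcome it with an estimate for mixed Monge--Amp\`ere measures and a contact set argument of Alexandrov type. The counterexample combines Grauert's tubes without holomorphic functions \cite{Gra} with the parity argument behind a threefold of Ein and Lazarsfeld \cite{EL}. We do not determine the smallest dimension in which explosion is possible.

\section{Preliminaries}

Throughout, $X$ is a connected complex manifold of dimension $n\ge1$. We abbreviate plurisubharmonic by psh and do not count the constant $-\infty$ as psh.

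\subsection{The Bergman metric and its Brownian motion}

For an $(n,0)$-form $f$ put $|f|^2=i^{n^2}f\wedge\ov f$. Let $A^2(X)$ be the Hilbert space of holomorphic $n$-forms with $\|f\|^2=\int_X|f|^2<\infty$. On domains in $\C^n$ we identify forms with functions. For an orthonormal basis $(e_m)$ the {\em Bergman kernel} is $K=\sum_m|e_m|^2$. It satisfies
\begin{equation}\label{eq:extremal}
|f|^2\le\|f\|^2K,\qquad f\in A^2(X).
\end{equation}
In a chart we also write $K$ for the coefficient of this form. We say that $X$ {\em has a Bergman metric} if $K>0$ and $(\partial_j\ov\partial_k\log K)$ is positive definite everywhere. The Laplace--Beltrami operator $\Delta$ of this K\"ahler metric is four times the trace of the complex Hessian. In particular, $\Delta\log K=4n$.

A Riemannian manifold is {\em stochastically complete} if its minimal heat semigroup satisfies $e^{t\Delta}1=1$ for all $t>0$, or equivalently, if its Brownian motion has infinite life-time. By {\em Khasminskii's criterion} this holds if and only if every bounded smooth $u\ge0$ with $\Delta u\ge u$ vanishes, see \cite[Theorem~6.2]{Gri} or \cite[Section~3]{MS}.

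A closed subset of a connected Riemannian manifold is {\em polar} if locally it has zero $W^{1,2}$-capacity. This notion does not depend on the metric. Brownian motion started outside a closed set hits it with positive probability if and only if the set is not polar, see \cite[Chapter~4]{FOT}. We detect explosion by the following standard argument, cf.\ \cite{Bre,Tan88}.

\begin{lemma}\label{lem:extension}
Let $\Omega\subseteq\C^n$ be a domain which has a Bergman metric, let $U\subseteq\C^n$ be a domain and let $U_0$ be a component of $U\cap\Omega$. Assume the following.
\begin{itemize}
\item For each $f\in A^2(\Omega)$ the restriction $f|_{U_0}$ has a holomorphic extension $\tilde f$ to $U$.
\item There are $f_0,\dots,f_n\in A^2(\Omega)$ such that $\tilde f_0$ has no zeros and $\tilde f_1/\tilde f_0,\dots,\tilde f_n/\tilde f_0$ are local coordinates at each point of $U$.
\item The set $U\setminus\Omega$ is not polar.
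\end{itemize}
Then the Bergman metric of $\Omega$ is not stochastically complete.
\end{lemma}

\begin{proof}
By the closed graph theorem $f\mapsto\tilde f$ is continuous for locally uniform convergence on $U$. Hence $(\tilde e_m)$ is a holomorphic map $U\to\ell^2$. By the second assumption it induces an immersion into the projective space of $\ell^2$. Thus $\log\sum_m|\tilde e_m|^2$ is the potential of a smooth K\"ahler metric on $U$, which equals the Bergman metric on $U_0$. Its Brownian motion, started in $U_0$, hits $U\setminus\Omega$ with positive probability. Until then it stays in $U_0$, where it is a Brownian motion of the Bergman metric. Therefore the latter reaches $\partial\Omega$ in finite time with positive probability.
\end{proof}

\subsection{Plurisubharmonic functions}

We normalize $d^c$ by $dd^c=\frac i\pi\partial\ov\partial$, so that $(dd^c\log|z|)^n$ is the unit mass at the origin. Three well-known facts will be used.

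\begin{itemize}
\item[(P1)] If $v$ is psh, $u$ is smooth and $v-u$ has a finite local maximum at $x$, then $dd^cu(x)\ge0$. An inequality between two psh functions which holds a.e.\ on an open set holds everywhere on it. Both statements follow from the submean inequality and upper semicontinuity.

\item[(P2)] Let $v_k\le0$ be psh on domains increasing to $X$. Then either $v_k\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ and a.e.\ to a psh function on $X$, see \cite[Theorem~3.2.12]{Hor}.

\item[(P3)] Let $D\Subset X$ be a smoothly bounded domain with a defining function that is smooth and strictly psh near $\ov D$. For each smooth, strictly positive volume form $\mu$ on $\ov D$ there is a strictly psh $v\in C^\infty(\ov D)$ with $(dd^cv)^n=\mu$ and $v|_{\partial D}=0$. See \cite{CKNS} for $\C^n$ and \cite[Theorem~1.1]{GL} for manifolds. The subsolution required there is a large multiple of the defining function.
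\end{itemize}

\section{Explosion and non-explosion - the main results}

In this section we state our results and reduce the non-explosion theorem to an estimate for the Bergman kernel.

\begin{definition}[Condition (B)]
We say that $X$ satisfies (B) if there is a bounded psh function $\varphi$ on $X$ such that $\varphi-c|z|^2$ is psh on some coordinate ball for some $c>0$.
\end{definition}

\begin{remark}
Chen and Zhang \cite{CZ} proved that Stein manifolds with a bounded continuous function that is strictly psh everywhere have a Bergman metric. Strictness near a single point was used in \cite{GHH} to show that certain Bergman spaces are infinite dimensional.
\end{remark}

The next theorem carries the analytic content of the paper. It is proven in Section~\ref{sec:proof}.

\begin{theorem}[Weighted Kobayashi criterion]\label{thm:weight}
Let $X$ be a Stein manifold satisfying {\rm(B)}. There is a psh function $\psi\le0$ on $X$ such that for all $f\in A^2(X)$ and all $c>0$ the inequality
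$$e^\psi|f|^2\le cK$$
holds outside a compact set.
\end{theorem}

\begin{theorem}\label{thm:complete}
Let $X$ be a Stein manifold which satisfies {\rm(B)} and has a Bergman metric. Then this metric is stochastically complete.
\end{theorem}

\begin{proof}
Choose $f\in A^2(X)$ with $\|f\|=1$ and put
$$\Psi=\psi+\log\big(|f|^2/K\big).$$
This function is upper semicontinuous, finite a.e.\ and nonpositive. By Theorem~\ref{thm:weight} it tends to $-\infty$ at infinity. In each chart $\Psi+\log K$ is psh.

Let $u\ge0$ be bounded and smooth with $\Delta u\ge u$, and let $\eps>0$. Then $u+\eps\Psi$ attains a finite maximum at some point $x$. Since
$$\eps^{-1}(u+\eps\Psi)=(\Psi+\log K)-(\log K-\eps^{-1}u),$$
(P1) gives $dd^cu\le\eps\,dd^c\log K$ at $x$. Taking traces yields $u(x)\le\Delta u(x)\le4n\eps$. Hence $u+\eps\Psi\le4n\eps$ on $X$. Letting $\eps\to0$ shows $u=0$, and Khasminskii's criterion applies.
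\end{proof}

Condition (B) cannot be omitted. The following theorem is proven in Section~\ref{sec:example}.

\begin{theorem}\label{thm:example}
There is a pseudoconvex domain in $\C^8$ which has a Bergman metric that is not stochastically complete.
\end{theorem}

\section{Auxiliary solutions and a maximum principle}

In this section and the next, $X$ is a Stein manifold satisfying (B). We normalize $\varphi$ so that $-1/2\le\varphi\le0$ and fix a coordinate ball $W\Subset X$ on which $\varphi-c_0|z|^2$ is psh, where $c_0>0$. We also fix a smooth $(n,n)$-form $\lambda\not\equiv0$ with compact support in $W$ such that
$$0\le\lambda\le(c_0\,dd^c|z|^2)^n\quad\text{and}\quad\int\lambda\le1.$$
A bound on $\int(-v_k)\lambda$ excludes the first alternative in (P2). By H\"older's inequality, so does a bound on $\int(-v_k)^n\lambda$.

Let $\sigma$ be a smooth strictly psh exhaustion function and let $c_j\nearrow\infty$ be distinct regular values larger than $\sup_W\sigma$. Let $X_j$ be the component of $\{\sigma<c_j\}$ containing $W$. Put $\sigma_j=\eta_j(\sigma-c_j)$, where $\eta_j>0$ is so small that $\sigma_j\ge-1/2$ and $\int_{X_j}(dd^c\sigma_j)^n\le1/j$. By (P3) there are strictly psh $\rho_j\in C^\infty(\ov X_j)$ with
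$$(dd^c\rho_j)^n=\lambda_j:=\lambda+\tfrac12(dd^c\sigma_j)^n,\qquad\rho_j|_{\partial X_j}=0.$$

\begin{lemma}
We have $-1\le\rho_j\le0$.
\end{lemma}

\begin{proof}
The upper bound is the maximum principle. For the lower bound it suffices to show $\varphi+\sigma_j-\rho_j\le0$. This is true on $\partial X_j$. If it fails, this upper semicontinuous function has a maximum at some $x\in X_j$. By (P1) we have $dd^c(\rho_j-\sigma_j)\ge0$ at $x$, and even $dd^c(\rho_j-\sigma_j)\ge c_0\,dd^c|z|^2$ if $x\in W$. In both cases $(dd^c\rho_j)^n\ge\lambda+(dd^c\sigma_j)^n>\lambda_j$ at $x$, a contradiction.
\end{proof}

Passing to a subsequence, we obtain a psh function $\rho$ on $X$ with $-1\le\rho\le0$ and
\begin{equation}\label{eq:limits}
\rho_j\to\rho\ \text{ in $L^1_{\rm loc}$ and a.e.},\qquad\int_{X_j}(\lambda_j-\lambda)\to0.
\end{equation}
The following lemma produces small psh functions below a given obstacle. The integration by parts in its proof is due to B{\l}ocki \cite{Blo}.

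\begin{lemma}[Maximum principle for obstacles]\label{lem:obstacle}
Let $U$ be $X_k$ or a coordinate ball with closure in $X_k$. Let $h\in C^\infty(\ov U)$ satisfy $h\ge0$ on $\partial U$ and put
$$\Gamma=\{x\in\ov U\mid h(x)\le0\text{ and }dd^ch(x)\ge0\}.$$
For every $\eta>0$ there is a psh function $v\le0$ on $X_k$ with $v\le h$ on $U$ and
$$\int(-v)^n\lambda\le n!\int_\Gamma(-\rho_k)(dd^ch)^n+\eta.$$
\end{lemma}

\begin{proof}
The set $\Gamma$ is compact, so $1_\Gamma(dd^ch)^n$ has a nonnegative upper semicontinuous density. Approximating it from above, we find a smooth, strictly positive volume form $\mu$ on $\ov X_k$ such that $\mu>(dd^ch)^n$ on $\Gamma$ and
$$n!\int_{X_k}(-\rho_k)\mu\le n!\int_\Gamma(-\rho_k)(dd^ch)^n+\eta.$$
Let $v\le0$ be the solution on $X_k$ given by (P3). Suppose that $v-h$ has a positive maximum over $\ov U$, attained at $x$. Then $x\in U$, $h(x)<v(x)\le0$ and $dd^ch(x)\ge dd^cv(x)>0$. Hence $x\in\Gamma$ and $(dd^ch)^n\ge\mu$ at $x$, which is impossible. Thus $v\le h$ on $U$.

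For $1\le p\le n$ let $T=(dd^c\rho_k)^{p-1}\wedge(dd^cv)^{n-p}$. The functions $v$ and $\rho_k$ vanish on $\partial X_k$, and $dd^c(-v)^p\ge-p(-v)^{p-1}dd^cv$. Stokes' theorem gives
$$\int_{X_k}(-v)^pdd^c\rho_k\wedge T=\int_{X_k}\rho_k\,dd^c(-v)^p\wedge T\le p\int_{X_k}(-\rho_k)(-v)^{p-1}dd^cv\wedge T.$$
We apply this for $p=n,\dots,1$ and use $-\rho_k\le1$ in all steps but the last. The result is $\int_{X_k}(-v)^n\lambda_k\le n!\int_{X_k}(-\rho_k)\mu$. Since $\lambda\le\lambda_k$, the lemma follows.
\end{proof}

\section{Proof of the weighted Kobayashi criterion}\label{sec:proof}

We first show that $|f|^2/K$ is small wherever $\rho$ is close to zero.

\begin{lemma}\label{lem:ratio}
For $f\in A^2(X)$ and $c>0$ there is $\eps>0$ such that $\rho\le-\eps$ on the open set $O=\{|f|^2>cK\}$.
\end{lemma}

\begin{proof}
Let $w$ be a point with $\rho_k(w)\to\rho(w)$. Choose a chart $z$ centered at $w$ whose range contains the closed unit ball. For large $k$ we apply Lemma~\ref{lem:obstacle} on $U=\{|z|<1\}$ with $\eta=1/k$ and
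$$h_\delta=\tfrac12\log\frac{|z|^2+\delta^2}{1+\delta^2}.$$
The measures $(dd^ch_\delta)^n$ on $\ov U$ converge weakly to the unit mass at $w$ as $\delta\to0$. For a sufficiently small $\delta_k\le1/k$ we therefore obtain a psh $v_k\le0$ on $X_k$ with $v_k\le h_{\delta_k}$ on $U$ and $\int(-v_k)^n\lambda\le n!\,|\rho_k(w)|+2/k$. By (P2) and Fatou's lemma there is a psh $G_w\le0$ on $X$ with
$$G_w\le\log|z|\ \text{ on }U,\qquad\int(-G_w)^n\lambda\le n!\,|\rho(w)|.$$

Suppose that the lemma is false. By (P1), each set $O\cap\{\rho>-1/m\}$ has positive measure, so it contains a point $w_m$ as above. By (P2), a subsequence of $(G_{w_m})$ converges a.e.\ to a psh function $G\le0$, and $\int(-G)^n\lambda=0$. Hence $G$ attains the value $0$, and $G=0$ on $X$ by the maximum principle. By \eqref{eq:extremal} we have $K>0$ on $O$. Now Lemma~\ref{lem:L2} gives
$$c<\frac{|f|^2}{K}(w_m)\le C_n\int_{\{G_{w_m}<-1\}}|f|^2.$$
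Along the subsequence the right side tends to zero by dominated convergence, a contradiction.
\end{proof}

The next lemma replaces the boundary condition $\rho\to0$, which is not available.

\begin{lemma}\label{lem:key}
For every $\eps>0$ there is a psh function $v\le0$ on $X$ such that $\int(-v)\lambda\le2\eps$ and $v\le\rho$ outside a compact set.
\end{lemma}

\begin{proof}
For $k>j$ write $a=\rho_j$ and $b=\rho_k$. In the first two steps, limits are taken as $j\to\infty$, uniformly in $k>j$. By \eqref{eq:limits},
$$\delta:=\int|a-b|\,\lambda\to0.$$
For $s>0$ let $\chi=\chi_s$ be the convolution of $t\mapsto\min\{t+2s,0\}$ with an even mollifier supported in $[-s,s]$. It is smooth and concave, vanishes on $[-s,\infty)$ and satisfies
$$0\le\chi'\le1,\qquad\chi(t)\le\min\{t+2s,0\}.$$
The function $\chi(a)$ has compact support in $X_j$, and we extend it by zero.

{\em Step 1: Mixed measures.} On $X_j$ consider
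$$m_i=(dd^cb)^i\wedge(dd^ca)^{n-i},\qquad0\le i\le n.$$
Simultaneous diagonalization and the inequality between the arithmetic and geometric means give $m_i\ge\min\{m_0,m_n\}\ge\lambda$. Hence
$$E_i(s)=\int_{\{a<-s\}}(m_i-\lambda)$$
is nonnegative. For $0\le i\le n-1$ put $T_i=(dd^cb)^i\wedge(dd^ca)^{n-1-i}$ and
$$I_i(s)=\int_{X_j}b\,\chi''(a)\,da\wedge d^ca\wedge T_i.$$
The integrand is nonnegative because $b\le0$ and $\chi''\le0$. The identity $\int\chi(a)\,dd^cb\wedge T_i=\int b\,dd^c\chi(a)\wedge T_i$ reads
$$I_i(s)+\int(-\chi(a))\,m_{i+1}=\int(-b)\chi'(a)\,m_i.$$
Subtracting $\int(-\chi(a))\lambda$ from both sides gives
\begin{align*}
I_i(s)+\int(-\chi(a))(m_{i+1}-\lambda)
&=\int(-b)\chi'(a)(m_i-\lambda)+\int\big(\chi(a)-b\chi'(a)\big)\lambda\\
&\le E_i(s)+\delta+2s.
\end{align*}
Here we used $0\le(-b)\chi'(a)\le1_{\{a<-s\}}$ and $\chi(a)-b\chi'(a)\le a+2s-b$. For $t>2s$ we have $-\chi(a)\ge t-2s$ on $\{a<-t\}$. Therefore
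\begin{equation}\label{eq:recursion}
I_i(s)+(t-2s)E_{i+1}(t)\le E_i(s)+\delta+2s.
\end{equation}

By \eqref{eq:limits} we have $E_0(s)\to0$ for all $s>0$. Suppose that $E_i(s)\to0$ for all $s>0$. Then \eqref{eq:recursion} gives $\limsup E_{i+1}(t)\le2s/(t-2s)$ whenever $0<s<t/2$, and so $E_{i+1}(t)\to0$ for all $t>0$. By induction $E_{n-1}(s)\to0$, and \eqref{eq:recursion} yields
\begin{equation}\label{eq:flux}
\limsup I_{n-1}(s)\le2s.
\end{equation}

{\em Step 2: The contact set.} Let $s\le\eps/4$ and consider on $\ov X_k$ the obstacle
$$h=b-\chi(a)+\eps.$$
It equals $\eps$ on $\partial X_k$. Let $\Gamma$ be as in Lemma~\ref{lem:obstacle}. On $\Gamma$ we have $\chi(a)-b\ge\eps$. This implies $-b\ge\eps$ on $\Gamma$ and $a-b\ge\eps/2$ on $\Gamma\cap X_j$. Since $\lambda$ is supported in $X_j$, we get $\int_\Gamma\lambda\le2\delta/\eps$. Moreover, $\chi'(a)\,dd^ca\ge0$ shows
$$0\le dd^ch\le dd^cb+|\chi''(a)|\,da\wedge d^ca\quad\text{on }\Gamma.$$
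The last summand has rank at most one. Consequently,
$$(dd^ch)^n\le\lambda_k+n|\chi''(a)|\,da\wedge d^ca\wedge T_{n-1}\quad\text{on }\Gamma,$$
where the terms containing $\chi''(a)$ vanish outside $X_j$. Integrating and using $-b\ge\eps$ we find
$$\int_\Gamma(dd^ch)^n\le\frac{2\delta}\eps+\int_{X_k}(\lambda_k-\lambda)+\frac n\eps I_{n-1}(s).$$
By \eqref{eq:limits} and \eqref{eq:flux} the upper limit of the right side is at most $2ns/\eps$. We can thus fix first $s$ and then $j$ such that $n!\int_\Gamma(dd^ch)^n<\eps^n$ for all $k>j$.

{\em Step 3: The limit.} For each $k>j$, Lemma~\ref{lem:obstacle} provides a psh $v_k\le0$ on $X_k$ with $\int(-v_k)^n\lambda\le\eps^n$ and $v_k\le h=\rho_k+\eps$ on $X_k\setminus X_j$. By (P2) a subsequence converges to a psh function $v'\le0$ on $X$, and $\int(-v')\lambda\le\eps$. By \eqref{eq:limits} and (P1) we have $v'\le\rho+\eps$ on $X\setminus\ov X_j$. The function $v=v'-\eps$ has the required properties.
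\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Let $v_m$ be the function from Lemma~\ref{lem:key} for $\eps=2^{-m}$ and put $\psi=\sum_{m\ge1}v_m$. The partial sums decrease and $\int(-\psi)\lambda\le2$, so $\psi$ is psh. For every $m$ we have $\psi\le m\rho$ outside a compact set $L_m$.

Given $f$ and $c$, let $O$ and $\eps$ be as in Lemma~\ref{lem:ratio} and choose $m$ with $e^{-m\eps}\|f\|^2\le c$. Outside $O$ the claimed inequality holds because $\psi\le0$. On $O\setminus L_m$ it follows from $\psi\le-m\eps$ and \eqref{eq:extremal}.
\end{proof}

\section{Construction of a domain with explosion}\label{sec:example}

Here we prove Theorem~\ref{thm:example}. The domain is assembled from three copies of a domain in $\C^2$, which we describe first.

\subsection{The building block}

Let $E=\C/\Lambda$ be an elliptic curve with Weierstrass equation $(\wp')^2=p(\wp)$ and let $\alpha\in E$ have infinite order. Let $q$ be a quadratic polynomial with simple roots, none of which is a root of $p$ or equal to $\wp(\alpha)$. Put
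$$S=\{(x,y)\in\C^2\mid p(x)\,q(x)\,(x-\wp(\alpha))\,(y^2-p(x))\ne0\}.$$
This is a pseudoconvex domain. We equip it with the measure $\nu=|y^2-p(x)|^{-2}dV$, where $dV$ is Lebesgue measure.

Let $E^\circ$ be obtained from $E$ by removing $0$ and the zeros of $p(\wp)q(\wp)(\wp-\wp(\alpha))$. The map
$$\Pi:E^\circ\times(\C\setminus\{0,1\})\to S,\qquad\Pi(z,\zeta)=\Big(\wp(z),\,\wp'(z)\frac{1+\zeta}{1-\zeta}\Big),$$
is an unbranched double covering with deck transformation $(z,\zeta)\mapsto(-z,1/\zeta)$. From $y^2-p(x)=4\wp'(z)^2\zeta/(1-\zeta)^2$ we get
\begin{equation}\label{eq:form}
\Pi^*\frac{2\,dx\wedge dy}{y^2-p(x)}=dz\wedge\frac{d\zeta}\zeta.
\end{equation}

There is a harmonic function $\gamma$ on $E\setminus\{\pm\alpha\}$ such that $\gamma-\log|z-\alpha|$ is bounded near $\alpha$ and $\gamma+\log|z+\alpha|$ is bounded near $-\alpha$. Replacing it by its odd part, we assume $\gamma(-z)=-\gamma(z)$. Then $\ell=\log|\zeta|+\gamma(z)$ is pluriharmonic and changes sign under the deck transformation. Hence $\ell^2=\tau\circ\Pi$ for a smooth psh function $\tau$ on $S$. For $r>0$ put
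$$S_r=\{\tau<r\}.$$
The preimage of $S_r$ is a bundle of annuli over $E^\circ$ with the curve $\{\zeta=1\}$ removed, so $S_r$ is connected. By \eqref{eq:form} the pull-back of $\nu$ is a constant multiple of $dV(z)\,d\ell\,d\arg\zeta$. In particular, there is $\kappa>0$ with
\begin{equation}\label{eq:volume}
\nu(S_r)=\kappa\sqrt r,\qquad r>0.
\end{equation}

\begin{lemma}\label{lem:block}
\begin{enumerate}[(a)]
\item For each $r>0$, every holomorphic function in $L^2(S_r,\nu)$ is constant.
\item There is a holomorphic function $u$ on $S$ such that $dx\wedge du\not\equiv0$ and $1,x,u\in L^2(S_1,|q(x)|^{-1}\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Let $F$ be such a function. Being square integrable, $F\circ\Pi$ extends holomorphically across $\{\zeta=1\}$. It has a Laurent expansion $\sum_{m\in\mathbb Z}F_m(z)\zeta^m$ with $F_m$ holomorphic on $E^\circ$. Since $|\zeta|=e^{\ell-\gamma}$, Parseval's identity gives
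$$\int_E|F_m|^2e^{-2m\gamma}\,dV<\infty.$$
Hence a nonzero $F_m$ is meromorphic on $E$ and its divisor is at least $m[\alpha]-m[-\alpha]$. Both divisors have degree zero, so they agree. Abel's theorem gives $2m\alpha=0$ in $E$. Thus $m=0$, and $F_0$ is constant.

(b): By the Riemann--Roch theorem there is a nonzero elliptic function $g$ whose divisor is at least $[\alpha]-[-\alpha]-2[0]$. The function $g(z)\zeta+g(-z)\zeta^{-1}$ is invariant under the deck transformation, so it equals $u\circ\Pi$ for a holomorphic $u$ on $S$. Its derivative in $\zeta$ does not vanish identically, whence $dx\wedge du\not\equiv0$.

On $\{|\ell|<1\}$ the pull-backs of $1,x,u$ are $O(|z|^{-2})$ near $z=0$ and bounded elsewhere. The weight $|q(\wp)|^{-1}$ is $O(|z|^4)$ near $0$. It is integrable on $E$ because the zeros of $q(\wp)$ are simple. This proves the claim.
\end{proof}

\begin{remark}
The sets $\{\ell^2<r\}$ are Zariski open parts of tubes in a flat line bundle of infinite order, and the argument for (a) goes back to \cite{Gra}. The quotient by the involution serves to place these tubes in $\C^2$. By (a), the Bergman space of the pseudoconvex domain $S_r$ is spanned by $(y^2-p(x))^{-1}$. So it has finite positive dimension, a possibility that has been asked about since \cite{Wie}. We claim no priority for this observation.
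\end{remark}

\subsection{The domain}

For $s=(s_1,s_2,s_3)\in S^3$ we write $x_i,y_i,u_i,\tau_i$ for the values of $x,y,u,\tau$ at $s_i$, and $q_i=q(x_i)$. For open $P\subseteq S^3$ let
$$\Omega(P)=\{(s,t_1,t_2)\in P\times\C^2\mid|t_1^2q_1q_3|<1,\ |t_2^2q_2q_3|<1\}\subseteq\C^8.$$
Let $H(P)$ be the space of holomorphic functions on $\Omega(P)$ that are square integrable for $\nu^{\otimes3}\otimes dV(t)$. Multiplication by $\prod_i(y_i^2-p(x_i))$, which has no zeros on $S^3$, identifies $A^2(\Omega(P))$ with $H(P)$. If $F=\sum_{k,l\ge1}F_{kl}(s)\,t_1^{k-1}t_2^{l-1}$, then
\begin{equation}\label{eq:norm}
\|F\|_{H(P)}^2=\sum_{k,l\ge1}\frac{\pi^2}{kl}\int_P|F_{kl}|^2\,|q_1|^{-k}|q_2|^{-l}|q_3|^{-k-l}\,d\nu^{\otimes3}.
\end{equation}
We use the sets
$$P_0=\{\tau_1+\tau_2+\tau_3<1\},\qquad P_1=(S_{2/5})^3.$$
They intersect. Both are connected, since their preimages under $\Pi\times\Pi\times\Pi$ are obtained by removing an analytic set from the product of $(E^\circ\times\mathbb R/2\pi\mathbb Z)^3$ with a ball or a cube in the variables $\ell_1,\ell_2,\ell_3$.

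\begin{lemma}\label{lem:continuation}
Every $F\in H(P_0)$ extends holomorphically to $\Omega(P_0\cup P_1)$.
\end{lemma}

\begin{proof}
Fix $k,l$ and put $(d_1,d_2,d_3)=(k,l,k+l)$. At least one of these numbers is even, say $d_i$. Denote the other two indices by $i',i''$ and consider the holomorphic function $R=q_i^{-d_i/2}F_{kl}$ on $P_0$. By \eqref{eq:norm} and Fubini's theorem, for a.e.\ $(s_{i'},s_{i''})$ with $r=1-\tau_{i'}-\tau_{i''}>0$ it belongs to $L^2(S_r,\nu)$ as a function of $s_i$. By Lemma~\ref{lem:block}~(a) and continuity, $R$ does not depend on $s_i$. It is therefore a holomorphic function on $\{\tau_{i'}+\tau_{i''}<1\}$, and $F_{kl}=q_i^{d_i/2}R$ extends to $P_0\cup P_1$.

For $s_{i'},s_{i''}\in S_{2/5}$ we have $r>1/5$, so that $\nu(S_{2/5})\le\sqrt2\,\nu(S_r)$ by \eqref{eq:volume}. Integrating first in $s_i$, we see that the term with index $(k,l)$ in \eqref{eq:norm} for $P_1$ is at most $\sqrt2$ times the corresponding term for $P_0$. Hence the series with the extended coefficients converges in $H(P_1)$. Its sum agrees with $F$ on $\Omega(P_0\cap P_1)$.
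\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Consider the eight holomorphic functions
$$x_1,\quad u_1,\quad x_2,\quad u_2,\quad t_1q_1,\quad t_2q_2,\quad t_1q_1x_3,\quad t_1q_1u_3$$
on $S^3\times\C^2$. The function $q_3$ and its products with these functions belong to $H(P_0)$. This follows from \eqref{eq:norm} with $(k,l)=(1,1),(2,1),(1,2)$, together with $P_0\subseteq(S_1)^3$, \eqref{eq:volume} and Lemma~\ref{lem:block}~(b). The Jacobian determinant $J$ of the eight functions is nonzero wherever $t_1\ne0$ and $dx_i\wedge du_i\ne0$ for $i=1,2,3$. Thus $J\not\equiv0$. Put
$$\Omega=\Omega(P_0)\setminus\{J=0\},\qquad U=\Omega(P_0\cup P_1)\setminus\{J=0\}.$$
Both sets are connected. The domain $\Omega(P_0)$ is an intersection of sublevel sets of psh functions on the pseudoconvex domain $S^3\times\C^2$. Hence it is pseudoconvex, and so is $\Omega$.

Square integrable holomorphic functions extend across $\{J=0\}$, so $A^2(\Omega)$ is identified with $H(P_0)$. Since $q_3$ and $J$ have no zeros on $U$, the domain $\Omega$ has a Bergman metric and the second assumption of Lemma~\ref{lem:extension} holds with $U_0=\Omega$. The first one is Lemma~\ref{lem:continuation}. Finally, $U\setminus\Omega$ contains the nonempty open set of all points of $U$ with $1/3<\tau_i<2/5$ for $i=1,2,3$, and so it is not polar. Lemma~\ref{lem:extension} completes the proof.
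\end{proof}

\begin{remark}
On $\Omega$ the function $t_1^2q_1q_3$ is bounded, holomorphic and nonconstant. Thus (B) cannot be weakened to the existence of a nonconstant bounded psh function.
\end{remark}

\section{Applications}\label{sec:applications}

We now apply Theorem~\ref{thm:complete} to bounded domains and to several classes of manifolds.

\subsection{Bounded domains}

\begin{theorem}
For a bounded domain $\Omega\subseteq\C^n$ the following are equivalent.
\begin{enumerate}[(i)]
\item The Bergman metric of $\Omega$ is stochastically complete.
\item There is a bounded pseudoconvex domain $\widehat\Omega\supseteq\Omega$ such that $\widehat\Omega\setminus\Omega$ is polar.
\end{enumerate}
In particular, if $\Omega$ is the interior of its closure, then {\rm(i)} is equivalent to pseudoconvexity.
\end{theorem}

\begin{proof}
Let $\widehat\Omega\supseteq\Omega$ be any bounded domain such that $N=\widehat\Omega\setminus\Omega$ is polar. Then $C_c^\infty(\Omega)$ is dense in $W_0^{1,2}(\widehat\Omega)$, so every $f\in A^2(\Omega)$ satisfies $\ov\partial f=0$ weakly on $\widehat\Omega$. Hence the two Bergman metrics agree on $\Omega$. As Brownian motion does not hit $N$, one of them is stochastically complete if and only if the other one is.

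(ii) $\Rightarrow$ (i): Apply Theorem~\ref{thm:complete} to $\widehat\Omega$ with $\varphi=|z|^2$.

(i) $\Rightarrow$ (ii): Let $\widehat\Omega$ be the union of all open balls $Q$ for which $Q\setminus\Omega$ is polar. Then $\Omega\subseteq\widehat\Omega\subseteq\ov\Omega$, so $\widehat\Omega$ is a bounded domain, and $\widehat\Omega\setminus\Omega$ is polar. Suppose that $\widehat\Omega$ is not a domain of holomorphy. Then there are a domain $U\not\subseteq\widehat\Omega$ and a component $U_0$ of $U\cap\widehat\Omega$ such that all holomorphic functions on $\widehat\Omega$ extend from $U_0$ to $U$. If $U\setminus\widehat\Omega$ were polar, then so would be $U\setminus\Omega$, which would give $U\subseteq\widehat\Omega$. Hence Lemma~\ref{lem:extension} applies to $\widehat\Omega$ with the functions $1,z_1,\dots,z_n$. This contradicts (i).

The last assertion holds because polar sets have empty interior.
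\end{proof}

\begin{remark}
The implication (i) $\Rightarrow$ (ii) is essentially Taniguchi's theorem \cite{Tan88,Tan89}.
\end{remark}

\subsection{Unbounded domains, coverings and Riemann surfaces}

\begin{corollary}
Suppose that $X$ has a Bergman metric. It is stochastically complete in each of the following cases.
\begin{enumerate}[(a)]
\item $X\subseteq\C^n$ is a pseudoconvex domain whose boundary is $C^2$ and strictly pseudoconvex near one point.
\item $X$ is Stein and admits a bounded holomorphic map to some $\C^N$ which has rank $n$ at one point.
\item $X$ is a covering space of a Stein manifold satisfying {\rm(B)}.
\item $X$ is a Riemann surface.
\end{enumerate}
\end{corollary}

\begin{proof}
(a): Let $\theta$ be a strictly psh local defining function near a closed ball of radius $r$ around the given point $w$. For small $\eps>0$ the function $\theta-\eps|z-w|^2$ is strictly psh on this ball. Its maximum with $-\eps r^2/2$ extends by this constant to a bounded psh function on $X$, which is strictly psh near $w$. Thus (B) holds.

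(b): The squared norm of the map shows (B).

(c): Covering spaces of Stein manifolds are Stein, and (B) lifts.

(d): If $X$ is compact or parabolic, then Brownian motion is recurrent for every conformal metric and hence does not explode, see \cite{Gri}. Otherwise $X$ is Stein and has a Green function. The negative of the Green potential of a nonzero, nonnegative test function then shows (B).
\end{proof}

\appendix

\section{An \texorpdfstring{$L^2$}{L2}-estimate}

The following inequality goes back to Chen \cite{Che99} and Herbort \cite{Her}, see \cite{CZ,Che04} for manifolds. We give the proof in the generality used above.

\begin{lemma}\label{lem:L2}
Let $X$ be Stein and let $G\le0$ be psh on $X$ with $G\le\log|z|$ near $w$, where $z$ is a chart centered at $w$. Then for all $f\in A^2(X)$ we have
$$|f|^2(w)\le C_nK(w)\int_{\{G<-1\}}|f|^2,$$
where $C_n$ depends only on $n$.
\end{lemma}

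\begin{proof}
We use H\"ormander's estimate in the following form, see \cite{Dem}. Let $D$ be Stein, let $\Phi$ be smooth and strictly psh, and let $g$ be smooth and real with $dg\wedge d^cg\le H\,dd^c\Phi$. Then $\ov\partial u=\ov\partial g\wedge f$ has a solution with $\int_D|u|^2e^{-\Phi}\le\int_DH|f|^2e^{-\Phi}$, provided the right side is finite.

Write $I=\int_{\{G<-1\}}|f|^2$ and let $C$ denote constants depending only on $n$. By \cite[Theorem~5.5]{FN} there are smooth strictly psh functions $G_m\searrow G$. Let $D\Subset X$ be a Stein domain containing $w$. For large $m$ we have $G_m\le1$ on $D$ and $G_m<-2$ on a fixed neighborhood $V\subseteq D$ of $w$. Fix a smooth $\theta:\mathbb R\to[0,1]$ which equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. We apply the estimate with
$$\Phi=2nG_m+e^{G_m},\qquad g=\theta(G_m),\qquad H=\theta'(G_m)^2e^{-G_m}.$$
Since $\{G_m<-1\}\subseteq\{G<-1\}$, the solution satisfies $\int_D|u_m|^2e^{-2nG_m}\le CI$. Hence $F_m=\theta(G_m)f-u_m$ is holomorphic with
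$$\int_D|F_m|^2\le CI,\qquad\int_V|F_m-f|^2e^{-2nG_m}\le CI.$$
By Montel's theorem and Fatou's lemma, a limit $F_D$ satisfies the same bounds with $G$ in place of $G_m$. As $|z|^{-2n}$ is not integrable at $0$, we get $F_D(w)=f(w)$. Exhausting $X$ by such domains and passing to another limit gives $F\in A^2(X)$ with $F(w)=f(w)$ and $\|F\|^2\le CI$. Now apply \eqref{eq:extremal} to $F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blo} Z.~B{\l}ocki. Estimates for the complex Monge--Amp\`ere operator. {\em Bull. Polish Acad. Sci. Math.} 41 (1993).

\bibitem{BP} Z.~B{\l}ocki and P.~Pflug. Hyperconvexity and Bergman completeness. {\em Nagoya Math. J.} 151 (1998).

\bibitem{Bre} H.~J.~Bremermann. Holomorphic continuation of the kernel function and the Bergman metric in several complex variables. In {\em Lectures on functions of a complex variable}, Univ. of Michigan Press, 1955.

\bibitem{CKNS} L.~Caffarelli, J.~J.~Kohn, L.~Nirenberg and J.~Spruck. The Dirichlet problem for nonlinear second-order elliptic equations II. {\em Comm. Pure Appl. Math.} 38 (1985).

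\bibitem{Che99} B.-Y.~Chen. Completeness of the Bergman metric on non-smooth pseudoconvex domains. {\em Ann. Polon. Math.} 71 (1999).

\bibitem{Che04} B.-Y.~Chen. Bergman completeness of hyperconvex manifolds. {\em Nagoya Math. J.} 175 (2004).

\bibitem{Che21} B.-Y.~Chen. Capacities, Green function and Bergman functions. arXiv:2102.12650.

\bibitem{Che26} B.-Y.~Chen. Lectures on Bergman theory (the first part). arXiv:2611.22347.

\bibitem{CZ} B.-Y.~Chen and J.-H.~Zhang. The Bergman metric on a Stein manifold with a bounded plurisubharmonic function. {\em Trans. Amer. Math. Soc.} 354 (2002).

\bibitem{DG} A.~Debiard and B.~Gaveau. Fronti\`ere de \v Silov de domaines faiblement pseudoconvexes de $\C^n$. {\em Bull. Sci. Math.} 100 (1976).

\bibitem{Dem} J.-P.~Demailly. Estimations $L^2$ pour l'op\'erateur $\ov\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete. {\em Ann. Sci. \'Ecole Norm. Sup.} 15 (1982).

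\bibitem{EL} L.~Ein and R.~Lazarsfeld. Singularities of theta divisors and the birational geometry of irregular varieties. {\em J. Amer. Math. Soc.} 10 (1997).

\bibitem{FN} J.~E.~Forn{\ae}ss and R.~Narasimhan. The Levi problem on complex spaces with singularities. {\em Math. Ann.} 248 (1980).

\bibitem{FO} M.~Fukushima and M.~Okada. On Dirichlet forms for plurisubharmonic functions. {\em Acta Math.} 159 (1987).

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. {\em Dirichlet forms and symmetric Markov processes}. Second edition, de Gruyter, 2011.

\bibitem{GHH} A.-K.~Gallagher, T.~Harz and G.~Herbort. On the dimension of the Bergman space for some unbounded domains. {\em J. Geom. Anal.} 27 (2017).

\bibitem{Gra} H.~Grauert. Bemerkenswerte pseudokonvexe Mannigfaltigkeiten. {\em Math. Z.} 81 (1963).

\bibitem{Gri} A.~Grigor'yan. Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. {\em Bull. Amer. Math. Soc.} 36 (1999).

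\bibitem{GL} B.~Guan and Q.~Li. Complex Monge--Amp\`ere equations and totally real submanifolds. {\em Adv. Math.} 225 (2010).

\bibitem{Her} G.~Herbort. The Bergman metric on hyperconvex domains. {\em Math. Z.} 232 (1999).

\bibitem{Hor} L.~H\"ormander. {\em Notions of convexity}. Birkh\"auser, 1994.

\bibitem{Kha} R.~Z.~Khas'minskii. Ergodic properties of recurrent diffusion processes and stabilization of the solution to the Cauchy problem for parabolic equations. {\em Theory Probab. Appl.} 5 (1960).

\bibitem{Kob} S.~Kobayashi. Geometry of bounded domains. {\em Trans. Amer. Math. Soc.} 92 (1959).

\bibitem{MS} J.~Masamune and M.~Schmidt. A generalized conservation property for the heat semigroup on weighted manifolds. {\em Math. Ann.} 377 (2020).

\bibitem{Ohs} T.~Ohsawa. On the Bergman kernel of hyperconvex domains. {\em Nagoya Math. J.} 129 (1993).

\bibitem{PZ} P.~Pflug and W.~Zwonek. $L^2_h$-domains of holomorphy and the Bergman kernel. {\em Studia Math.} 151 (2002).

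\bibitem{Tan88} S.~Taniguchi. K\"ahler diffusion processes associated with the Bergman metric and domains of holomorphy. {\em Proc. Japan Acad. Ser. A} 64 (1988).

\bibitem{Tan89} S.~Taniguchi. Explosion problem for holomorphic diffusion processes and its applications. {\em Osaka J. Math.} 26 (1989).

\bibitem{Wie} J.~Wiegerinck. Domains with finite dimensional Bergman space. {\em Math. Z.} 187 (1984).

\bibitem{Zwo} W.~Zwonek. An example concerning Bergman completeness. {\em Nagoya Math. J.} 164 (2001).

\end{thebibliography}

\end{document}
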